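\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\hfill $\square$ \bigskip}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{conjecture}[theorem]{\bf Conjecture}
\newtheorem{problem}[theorem]{\bf Problem}

\begin{document}

\title{Every $r$-connected $r$-regular graph of large degree\\ is prism-hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $G$ is prism-hamiltonian if the Cartesian product $G\Box K_2$ has a Hamilton cycle. Paulraja proved that 3-connected cubic graphs are prism-hamiltonian, and Rosenfeld conjectured the same for 4-connected 4-regular graphs. We prove it for $r$-connected $r$-regular graphs whenever $r$ exceeds an absolute constant. More generally, there is an $\eps>0$ such that every graph with large maximum degree $\Delta$ and connectivity at least $(1-\eps)\Delta$ is prism-hamiltonian. Consequently, Barnette's conjecture on Hamilton cycles in simple polytopes holds for all simple prisms of large dimension.
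\end{abstract}

\noindent
{\bf Key words}: Hamilton cycle, prism, regular graph, connectivity, simple polytope

\bigskip\noindent
{\bf AMS subject classification (2020)}: 05C45, 05C40, 52B05

\section{Introduction}

Regularity and maximum connectivity do not force a Hamilton cycle. Meredith \cite{meredith} constructed non-hamiltonian $r$-connected $r$-regular graphs for every $r\ge 3$. Jackson and Parsons \cite{jp} found such graphs whose longest cycles have sublinear length, and by a theorem of Bondy and Locke \cite{bl} these have no Hamilton path either.

The usual way to measure how close a graph comes to being hamiltonian is the following chain of implications, see \cite{kral}. Here a {\em 2-walk} is a closed spanning walk that passes through no vertex more than twice.
\begin{center}
Hamilton cycle $\Rightarrow$ Hamilton path $\Rightarrow$ hamiltonian prism $\Rightarrow$ 2-walk
\end{center}
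Hasanvand \cite{has} proved that every $r$-edge-connected $r$-regular graph has a 2-walk. So for $r$-connected $r$-regular graphs only the third property is in question. It holds for $r=3$ by a theorem of Paulraja \cite{paul}, see also \cite{cada}. Rosenfeld conjectured that it holds for $r=4$, see \cite{spacapan}.

The question has its origin in polytopes. By Balinski's theorem \cite{bal}, the graph of a simple $d$-polytope is $d$-connected and $d$-regular. The following conjecture is due to Barnette for $d=4$ \cite{grunbaum}. For the general form see \cite{pv}.

\begin{conjecture}\label{barnette}
For $d\ge 4$, the graph of every simple $d$-polytope is hamiltonian.
\end{conjecture}

Rosenfeld and Barnette \cite{rb} derived it for prisms over simple 3-polytopes from the four colour theorem. \v Spacapan \cite{spacapan} showed that the word ``simple'' cannot be dropped from their result. Pineda-Villavicencio \cite{pv} recently showed that no bound on the connectivity of a polytope of dimension at least four makes its prism hamiltonian. We prove that connectivity close to the maximum degree does suffice, for arbitrary graphs, once the degree is large.

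\begin{theorem}\label{main}
There are constants $\eps>0$ and $r_0$ such that, for every $r\ge r_0$, every $(1-\eps)r$-connected graph of maximum degree at most $r$ is prism-hamiltonian.
\end{theorem}

No relation between $r$ and the order of the graph is assumed. The graph of $P\times[0,1]$ is the prism over the graph of $P$, so we obtain the following.

\begin{corollary}\label{cor}
Let $r\ge r_0$. Every $r$-connected $r$-regular graph is prism-hamiltonian. In particular, $P\times[0,1]$ is hamiltonian for every simple $r$-polytope $P$.
\end{corollary}

This determines the exact place of $r$-connected $r$-regular graphs in the chain above for all but finitely many $r$. We do not settle Conjecture~\ref{barnette} for polytopes other than prisms, and our method says nothing about small degrees.

In Section~\ref{cactus} we reduce the theorem to finding a subgraph of maximum degree two that meets every small edge cut. Section~\ref{clusters} organizes the small cuts into a hierarchy, and Section~\ref{paths} constructs the subgraph. Several tools are borrowed. The passage from a bipartite subgraph to a cactus, and from there to the prism, goes back to \cite{paul,cada}. The use of two disjoint spanning trees to obtain an Eulerian subgraph is due to Jaeger \cite{jaeger}. Matching up consecutive random layers is a standard way to cover most of a regular graph by paths, see for example \cite{chs}. Here we have to cover every vertex and cross every small cut.

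\section{The cactus}\label{cactus}

Graphs are finite and simple unless they are called multigraphs. For $W\subseteq V(G)$, let $\partial W$ be the set of edges with exactly one end in $W$, and let $d(W)=|\partial W|$. The number of edges between disjoint sets $X$ and $Y$ is $e(X,Y)$. If $\emptyset\ne W\ne V(G)$, then $\partial W$ is a {\em cut}. It {\em splits} a set that meets both $W$ and its complement. Throughout, $G$ has maximum degree at most $r$, and a cut is {\em small} if it has fewer than $24r$ edges.

A {\em good even cactus} is a connected graph whose blocks are edges or even cycles, with no vertex in more than two blocks. A graph with a spanning good even cactus is prism-hamiltonian \cite[Section 3]{spacapan}.

The first lemma is a weak form of a theorem of Aharoni and Berger \cite{ab}. We prove it by Haxell's method \cite{haxell}.

\begin{lemma}\label{matroid}
Let $M$ be a matroid on the edge set of a loopless multigraph. Suppose that for every flat $F$ with $k={\rm rk}(M)-{\rm rk}(F)>0$, no set of fewer than $3k$ vertices meets all edges outside $F$. Then some base of $M$ is a matching.
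\end{lemma}

\proof Suppose not. Let $N$ be an independent matching of maximum size. For a sequence of edges $x_1,\ldots,x_t$, let $Y_i$ be the set of edges of $N$ that meet $x_i$. Call the sequence {\em admissible} if $Y_i\ne\emptyset$ for $i<t$, and if each $x_i$ lies outside the closure of $N\setminus(Y_1\cup\dots\cup Y_{i-1})$ and meets no edge of $Y_j\cup\{x_j\}$ with $j<i$. The sets $Y_i$ are then disjoint, so $t\le |N|+1$. Choose $N$ and an admissible sequence so that $(|Y_1|,\ldots,|Y_t|,\infty)$ is lexicographically smallest.

Assume first that no $Y_i$ is empty, allowing $t=0$. Put $s=\sum|Y_i|$. The closure $F$ of $N\setminus\bigcup Y_i$ satisfies ${\rm rk}(M)-{\rm rk}(F)>s$. The edges $x_i$ and those of the sets $Y_i$ cover at most $\sum(2+|Y_i|)\le 3s$ vertices. Some edge outside $F$ avoids all these vertices and extends the sequence, a contradiction.

Hence $Y_t=\emptyset$. Then $N+x_t$ is a matching, so it contains a circuit, and this circuit meets $Y_1\cup\dots\cup Y_{t-1}$. Let $j$ be the least index such that the circuit contains some $y\in Y_j$, and put $N'=N+x_t-y$. This is an independent matching of maximum size. For $i\le j$, deleting $Y_1\cup\dots\cup Y_{i-1}$ from $N$ and from $N'$ leaves sets with the same closure. So $x_1,\ldots,x_j$ is admissible for $N'$, with the sets $Y_1,\ldots,Y_{j-1},Y_j-y$. This is again a contradiction. \qed

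\begin{proposition}\label{criterion}
Suppose that $G$ has a spanning subgraph $\Phi$ of maximum degree at most two that contains an edge of every small cut. Then $G$ has a spanning good even cactus.
\end{proposition}

\proof Deleting one edge from each cycle of $\Phi$ preserves the hypothesis. So assume that the components of $\Phi$ are paths, and that there are at least two of them. Among all 2-colourings of $V(G)$ that are proper on $\Phi$, take one with the most bichromatic edges. These edges form a bipartite graph $G'\supseteq\Phi$. Contract the paths of $\Phi$ in $G'$ and delete loops, obtaining a multigraph $H$.

A cut of $H$ corresponds to a cut of $G$ that avoids $\Phi$ and so has at least $24r$ edges. At least half of them are bichromatic, or else we could swap the colours on one side. Thus $H$ is $12r$-edge-connected.

Let $M$ be the direct sum of two copies of the cycle matroid of $H$, and view its elements as edges on $V(G)$. If a flat has rank ${\rm rk}(M)-k$ with $k>0$, then in one of the two copies it has at least $k/2+1$ components. More than $3rk$ edges of $H$ join different components, and fewer than $3k$ vertices of $G$ cannot meet them all. By Lemma~\ref{matroid}, $H$ has disjoint spanning trees $T_1$ and $T_2$ whose union is a matching in $G$. Choose $J\subseteq T_2$ so that all degrees of $N=T_1\cup J$ in $H$ are even.

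On each path of $\Phi$, the matching $N$ covers an even number of vertices, say $v_1,\ldots,v_{2s}$ in this order. Take the subpaths from $v_{2i-1}$ to $v_{2i}$, for all $i$ and all paths. Together with $N$ they form disjoint cycles, which are even because they lie in $G'$. The graph $\Phi\cup N$ is connected and has maximum degree at most three, and each vertex of degree three lies on one of these cycles. Keep the cycles, and delete other edges until contracting the cycles gives a tree. What remains is a spanning good even cactus. \qed

\section{The clusters}\label{clusters}

We fix the constants
$$B=10^9,\qquad L=10^{13},\qquad \delta=\frac1{20L^2},\qquad a=\Big(\sum_{i=1}^L(1+i\delta)\Big)^{-1},\qquad \eps=\frac{\delta a}{1000},$$
and $\mu=\lceil L/\eps\rceil$. From now on $r$ is sufficiently large, $m=r^{0.9}$, and $G$ is $(1-\eps)r$-connected with vertex set $V$. Constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

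Starting with the partition of $V$ into singletons, we merge parts until only one is left. A part with one vertex is a {\em single}, and any other part is a {\em cluster}. A cluster $Y$ is {\em weak} if $d(Y)\le Br$, and {\em strong} otherwise. A union of parts is {\em substantial} if it contains a strong cluster or at least $L$ parts. We will maintain the following property.
\begin{center}
$(*)$\quad A vertex of a cluster has at most $r/9$ neighbours outside that cluster.
\end{center}
In particular, every cluster has more than $r/2$ vertices. Each step is of the first of the following types that applies.
\begin{itemize}
\item[(1)] Merge two clusters that do not lie on opposite sides of any small cut.
\item[(2)] Merge a weak cluster with a single that has at most $r/10$ neighbours outside it.
\item[(3)] Merge two weak clusters that are joined by a matching with at least $m$ edges.
\item[(4)] Take an inclusion-minimal substantial set $X$ with $d(X)\le 48r$. Let $Q_1$ consist of the weak clusters $Y\subseteq X$ for which every matching between $Y$ and $X\setminus Y$ has fewer than $0.9r$ edges. Let $Q_2$ consist of the singles in $X$ with more than $r/10$ neighbours in $(V\setminus X)\cup\bigcup Q_1$. Merge all parts in $X$ other than those of $Q_1\cup Q_2$, and call the resulting set $X'$.
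\end{itemize}
Steps of types (1)--(3) preserve $(*)$. The next two lemmas deal with type (4). In both we assume that $(*)$ holds, that there are at least two parts, and that none of (1)--(3) applies.

\begin{lemma}\label{matching}
For every weak cluster $Y$, the cut $\partial Y$ contains a matching with at least $(1-2\eps)r$ edges. Moreover, $V$ is substantial, so the set $X$ in {\rm (4)} exists.
\end{lemma}

\proof Every set $Z$ satisfies $d(Z)\ge |Z|((1-\eps)r-|Z|)$. So if $d(Z)\le Br$, then $|Z|\le 4B$ or $|Z|\ge(1-2\eps)r$. If $|V\setminus Y|\le 4B$, then $V\setminus Y$ consists of singles and (2) applies. Hence both $Y$ and $V\setminus Y$ have at least $(1-2\eps)r$ vertices. A vertex cover of $\partial Y$ with fewer vertices than this would separate $G$, so K\H onig's theorem gives the matching.

If $V$ is not substantial, then there are fewer than $L$ parts and none is strong. Some part is then a weak cluster. Since (3) does not apply, its matching has at most $Lm$ edges, a contradiction. \qed

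\begin{lemma}\label{step}
In a step of type {\rm (4)} we have $|Q_1|\le 540$, $|Q_1|+|Q_2|\le L-2$ and $d(X')\le Lr$. The set $X'$ contains at least two parts, and each single in $X'$ has at most $r/10+L$ neighbours outside $X'$. In particular, $(*)$ is preserved.
\end{lemma}

\proof By Lemma~\ref{matching}, each member of $Q_1$ sends more than $0.09r$ edges out of $X$. So $|Q_1|\le q$, where $q=540$. Counting edges gives $|Q_2|\le 10(48+qB)$ and $d(X')\le(48+qB+|Q_2|)r$. This proves the three inequalities and the bound for singles.

Suppose that $X'$ contains at most one part. Then $X$ contains fewer than $L$ parts, so $X'$ is a strong cluster. Since (1) does not apply, a small cut separates $X'$ from any given $Y\in Q_1$. Therefore
$$e(X',Y)+\sum_{v\in Q_2}\min\{e(v,X'),e(v,Y)\}<24r.$$
At most $960$ singles in $Q_2$ have more than $r/20$ neighbours outside $X$. Any other $v\in Q_2$ has more than $r/(20q)$ neighbours in some $Y\in Q_1$, and then $e(v,X')\le 20q\min\{e(v,X'),e(v,Y)\}$. It follows that
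$$d(X')\le 48r+960r+q\cdot 20q\cdot 24r<Br,$$
a contradiction. \qed

So the process ends with the one cluster $V$. We fix one run of it.

\begin{lemma}\label{enough}
Let $\Phi$ be a spanning subgraph of $G$ with the following properties:
\begin{itemize}
\item[(i)] For every step of type {\rm (2)} or {\rm (3)}, an edge of $\Phi$ joins the two merged parts.
\item[(ii)] For every step of type {\rm (4)}, in the multigraph formed by the parts in $X'$ and the edges of $\Phi$ between them, the union of the parts in each component is substantial.
\end{itemize}
Then $\Phi$ contains an edge of every small cut.
\end{lemma}

\proof Suppose that a small cut $\partial W$ avoids $\Phi$. It splits $V$, so there is a first step at which it splits the new cluster. By the rule for type (1) and by (i), this step has type (4). By (ii), both $X\cap W$ and $X\setminus W$ are substantial. But
$$d(X\cap W)+d(X\setminus W)\le d(X)+2d(W)<96r,$$
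so one of these two sets contradicts the minimality of $X$. \qed

\section{The paths}\label{paths}

It remains to satisfy Lemma~\ref{enough} with a subgraph of maximum degree two. In a step of type (4), some parts will be strung into paths with $L$ parts each, and every other part that is not strong will choose one edge. A random set of vertices will keep an edge in reserve for later steps.

An edge {\em belongs} to the step that puts its ends into the same part. List the edges at a vertex $v$ so that those belonging to later steps come first. The position of an edge in this list is its {\em rank} at $v$. If $v$ lies in a cluster and has $k$ neighbours outside it, then the edges to these neighbours have ranks $1,\ldots,k$. We call $v$ {\em thick} if it has more than $\mu$ neighbours outside the first cluster that contains it.

The following definitions are made separately for each step of type (4). The singles and weak clusters in $X'$ are the {\em ordinary} parts. An edge between a single $v$ and an ordinary cluster is {\em heavy} if that cluster contains more than $m$ neighbours of $v$. In that case $v$ is {\em anchored}, and we fix one such cluster as its {\em anchor}. All other ordinary parts are {\em unanchored}. An ordinary cluster has heavy edges to at most $Br^{0.1}$ singles. An ordinary part is {\em exceptional} if it is a thick single, or a cluster with more than $\eps r$ edges leaving $X$.

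We give each ordinary part $Y$ a set $E(Y)$ of edges from $Y$ to $X'\setminus Y$. The end of such an edge in $Y$ is its {\em near} end, and the other is its {\em far} end. If $Y$ is a single, $E(Y)$ contains all these edges. If $Y$ is a cluster, take a maximum matching between $Y$ and $X\setminus Y$. Discard the edges that leave $X'$, the heavy edges, and the edges of rank more than $\mu$ at their near end. If more than $r$ edges remain, keep $r$ of them. In both cases the edges of $E(Y)$ have distinct far ends.

\begin{lemma}\label{sets}
Every ordinary part $Y$ has $0.89r\le |E(Y)|\le r$, and $|E(Y)|\ge(1-5\eps)r$ if $Y$ is not exceptional. Of the non-heavy edges in $E(Y)$, at most $m$ end in any one ordinary part, and at most $2\eps r$ end in exceptional parts.
\end{lemma}

\proof For singles, the bounds on $|E(Y)|$ follow from Lemma~\ref{step} and the definition of thick vertices. For a cluster, the matching has at least $0.9r$ edges. By Lemma~\ref{matching} it has at least $(1-3\eps)r$ edges if $Y$ is not exceptional. Since (3) does not apply, at most $540m+L$ of them leave $X'$. At most $Br^{0.1}$ are heavy, and at most $Br/\mu\le\eps r$ have rank more than $\mu$ at the near end. This gives the bounds on $|E(Y)|$.

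The bound $m$ holds by the definition of heavy edges and because (3) does not apply. Finally, there are at most $d(X')/\mu\le\eps r$ exceptional singles and at most $48/\eps$ exceptional clusters. \qed

An edge is {\em mutual} if it lies in $E(Y)\cap E(Z)$ for two ordinary parts $Y$ and $Z$. Heavy edges are never mutual. As long as possible, remove an ordinary part that has fewer than $r/10$ mutual edges to the parts still present. The ordinary parts that are never removed form the {\em core}, and the mutual edges between core parts are {\em tight}. A core part $Y$ has $t(Y)\ge r/10$ tight edges, and the other edges of $E(Y)$ are {\em loose for} $Y$. If $Y$ is removed, then all edges of $E(Y)$ are {\em loose for} $Y$, except its mutual edges to parts present at the time of removal. Let $\ell(Y)$ be the number of edges that are loose for $Y$. A removed part has $\ell(Y)\ge 0.79r$.

An edge of $E(Y)$ whose far end is a single is always mutual. This gives the following fact.
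\begin{itemize}
\item[$(**)$] If a single is the far end of a loose edge, then it is not in the core, and it is the far end of fewer than $r/10$ loose edges of this step.
\end{itemize}

We introduce $2L$ {\em classes} $M_1,\ldots,M_L,O_1,\ldots,O_L$, with
$$p(M_i)=(1-i\delta)a,\qquad p(O_i)=2i\delta a.$$
These numbers sum to one. For a set $S$ of classes, $p(S)$ is the corresponding sum. Now make the following random choices, all independently.
\begin{itemize}
\item Every vertex of $G$ {\em opens} at most one of its edges. It opens the edge of rank $j$ with probability $\eps/j^2$. So it opens some edge with probability less than $2\eps$.
\item In every step of type (4), each core part $Y$ receives one status. It is put in class $c$ with probability $p(c)t(Y)/r$. If $\ell(Y)\ge\eps r$, it is {\em pointing} with probability $\ell(Y)/r$. With the remaining probability it is {\em idle}.
\item In every step of type (4), each unanchored ordinary part receives a uniformly random {\em colour} in $\mathbb Z_L$.
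\end{itemize}
All removed parts are declared pointing. An anchored single takes the colour of its anchor. A single that was put in a class is made idle instead if it is thick or opens an edge.

A tight edge $e$ between parts $Y$ and $Z$ is {\em open} if it is opened by each of its ends that lies in a cluster. Its {\em weight} is
$$w(e)=\frac{r}{t(Y)\,t(Z)\,\Pr(e\mbox{ is open})}.$$
The relevant ranks are at most $\mu$, so $w(e)=O(1/r)$.

Let $e$ be loose for an unanchored part $Y$, with far end $z$ in the part $Z$. We call $z$ {\em shared} if it is thick or if $Z$ is a single. The edge $e$ is {\em usable} for $Y$ if all of the following hold:
\begin{itemize}
\item if $Y$ is a cluster, then the near end opens $e$;
\item $z$ opens no edge if it is shared, and $z$ opens $e$ otherwise;
\item $Z$ is strong, or the colour of $Z$ is the colour of $Y$ plus one.
\end{itemize}
Since $e$ is not heavy, $Y$ is not the anchor of $Z$, so the two colours are independent. A far end that is not shared has $e$ at rank at most $\mu$. Hence the probability $\theta(Y,e)$ that $e$ is usable for $Y$ is $\Omega(1)$.

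\begin{lemma}\label{random}
The choices can be made so that the following hold in all steps.
\begin{itemize}
\item[(a)] For each core part $Y$ and each set $S$ of classes, the open tight edges from $Y$ to parts with class in $S$ have total weight between $p(S)-23\eps$ and $p(S)+\eps$. Those from $Y$ to idle parts have total weight at most $281\eps$.
\item[(b)] The two parts merged in a step of type {\rm (2)} or {\rm (3)} are joined by an edge that is opened by each of its ends lying in a cluster. The same holds for an anchored single and its anchor.
\item[(c)] If $Y$ is unanchored and $\ell(Y)\ge\eps r$, then $\sum_e 1/\theta(Y,e)\ge 0.9\,\ell(Y)$, where $e$ runs over the edges usable for $Y$.
\item[(d)] For each vertex $z$ we have $\sum 1/(0.9\,\theta(Y,e)\ell(Y))\le 1$. The sum runs over all steps and all pairs $(Y,e)$ such that $Y$ is unanchored and pointing, $e$ is usable for $Y$, and $z$ is the shared far end of $e$.
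\end{itemize}
\end{lemma}

\proof We use McDiarmid's inequality \cite{mcd}. It states that a function of independent variables, which changes by at most $c_i$ when the $i$th variable is changed, deviates from its mean by $s$ or more with probability at most $2\exp(-2s^2/\sum c_i^2)$.

(a) A tight edge from $Y$ to a part $Z$ that is not exceptional contributes between $(1-2\eps)p(S)/t(Y)$ and $p(S)/t(Y)$ to the mean of the first sum. The upper bound holds for every $Z$. By Lemma~\ref{sets}, at most a fraction $20\eps$ of the tight edges at $Y$ lead to exceptional parts. So the mean lies between $p(S)-22\eps$ and $p(S)$.

A core part that is not exceptional is idle with probability at most $5\eps+\eps+2\eps$. Since $r/t(Z)\le 10$, the second sum has mean at most $10(8\eps+20\eps)$.

In either sum, the choice made by one vertex affects at most one term, and the status of one part affects at most $m$ terms. There are at most $r$ terms, so $\sum c_i^2=O(m/r)$. A deviation of $\eps$ has probability $\exp(-\Omega(r^{0.1}))$.

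(b) In each case there are at least $m$ edges between the two parts whose ends in clusters are all distinct, and the clusters concerned are weak. Put $k=4Br^{0.1}$. A weak cluster has at most $m/4$ vertices with more than $k$ neighbours outside it. So we can take $\lceil m/2\rceil$ of the edges with rank at most $k$ at their ends in clusters. Each is opened as required with probability at least $(\eps/k^2)^2$, independently. All of them fail with probability $\exp(-\Omega(r^{0.5}))$.

(c) Condition on the colour of $Y$. The sum has mean $\ell(Y)$ and at most $r$ terms, each of size $O(1)$. The choice made by a vertex affects at most one term. Each term depends on at most one further colour, and one colour affects at most $m+Br^{0.1}$ terms. So $\sum c_i^2=O(rm)$, and (c) fails with probability $\exp(-\Omega(r^{0.1}))$.

(d) The sum is zero if $z$ opens an edge. Condition on $z$ opening no edge, and on the colours of the ordinary parts that contain $z$. By $(*)$ and $(**)$ there are at most $r/9+r/10$ possible terms. They involve distinct parts $Y$ and distinct near ends. No such $Y$ contains $z$ or is the anchor of $z$, so the terms are independent. A part $Y$ is pointing with probability at most $\ell(Y)/(0.79r)$, so the mean is at most
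$$\frac{1/9+1/10}{0.9\cdot 0.79\,(1-2\eps)}<\frac13 .$$
Each term is $O(1/r)$, so (d) fails with probability $\exp(-\Omega(r))$.

Each of these events is determined by the choices associated with $O(r)$ edges, namely the choices of their ends and the statuses and colours of the parts they join. Each edge is involved in $O(1)$ events. The choice of a vertex concerns at most $r$ edges. The status or colour of an ordinary part concerns only the edges leaving that part or leaving a single anchored at it, and there are $O(r^2)$ of these. So each event shares a variable with $O(r^3)$ others. The Lov\'asz local lemma (see \cite{as}) completes the proof. \qed

\begin{proposition}\label{forest}
The graph $G$ has a spanning subgraph $\Phi$ of maximum degree at most two that contains an edge of every small cut.
\end{proposition}

\proof Fix choices as in Lemma~\ref{random}. For each step of type (2) or (3), put an edge given by (b) into $\Phi$. The other edges of $\Phi$ come from steps of type (4) and are of two kinds.

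{\em Tight edges.} Fix a step, and consider the weighted multigraph formed by the core parts and the open tight edges. We identify a class with the set of its members. Let $A$ and $A'$ be disjoint sets of parts and let $\alpha>0$. If each member of $A$ sends weight at least $\alpha$ to $A'$, and each member of $A'$ sends weight at most $\alpha$ to $A$, then Hall's theorem gives a matching of $A$ into $A'$.

Put $U_1=M_1$, and suppose that $i<L$ and $M_i\subseteq U_i\subseteq M_i\cup O_i$. We have
$$p(\{M_{i+1},O_{i+1}\})-p(\{M_i,O_i\})=p(M_i)-p(M_{i+1})=\delta a=1000\eps .$$
So by (a) there is a matching of $U_i$ into $M_{i+1}\cup O_{i+1}$, and also a matching of $M_{i+1}$ into $M_i$. By the Mendelsohn--Dulmage theorem \cite{md}, a single matching between $U_i$ and $M_{i+1}\cup O_{i+1}$ covers both $U_i$ and $M_{i+1}$. Put it into $\Phi$, and let $U_{i+1}$ be the set of parts it covers in $M_{i+1}\cup O_{i+1}$. In this way $U_1\cup\dots\cup U_L$ is partitioned into paths with $L$ parts each.

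Let $A$ be the set of core parts that are neither pointing nor on these paths. Each is idle or lies in some $O_i$. We have $p(M_L)\ge 0.9a$ and $\sum_i p(O_i)\le 0.1a$. By (a), each member of $A$ sends weight at least $0.9a-23\eps$ to $M_L$, and each member of $M_L$ sends weight at most $0.1a+282\eps$ to $A$. So $A$ can be matched into $M_L$. Put this matching into $\Phi$.

{\em Pointers.} Every pointing part contributes one edge, its {\em pointer}. An anchored single takes an edge to its anchor given by (b). The unanchored pointing parts of all steps are treated together. Let each such part $Y$ divide one unit among its usable edges in proportion to $1/\theta(Y,e)$. By (c) and (d), the edges with a given shared far end receive at most one unit in total. By integrality of bipartite matchings, we can choose one usable edge for each $Y$ so that no vertex is the shared far end of two chosen edges.

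We now check degrees. Consider a vertex $v$ and the step at which it first enters a cluster. After that step, an edge at $v$ is used only if $v$ opens it, or if $v$ is thick and is the shared far end of a pointer.

Suppose first that $v$ ended up in a class. Then it is not thick and opens no edge. By $(**)$ it is not the far end of a loose edge in its own step. So it meets only the at most two tight edges chosen above. Otherwise $v$ is merged in a step of type (2), or is idle, or is pointing, and in each case it receives one edge of its own. It receives at most one more. If $v$ opens an edge, this can only be the opened edge. If not, it can only be a pointer with shared far end $v$. So $\Phi$ has maximum degree at most two.

It remains to check (ii) of Lemma~\ref{enough}. Start at any part in $X'$ and follow pointers. If we reach a strong cluster, the component is substantial. If we reach an ordinary part that is not pointing, then it lies on or is attached to a path with $L$ parts. Otherwise we enter a cycle of pointers. Each pointer on the cycle raises the colour by one, except that the pointer of an anchored single keeps the colour and leads to a cluster. The number of pointers that raise the colour is therefore a positive multiple of $L$, and the cycle has at least $L$ parts. So every component is substantial, and Lemma~\ref{enough} applies. \qed

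\noindent{\bf Proof of Theorem~\ref{main}.\ } By Propositions~\ref{forest} and~\ref{criterion}, $G$ has a spanning good even cactus. Hence $G\Box K_2$ is hamiltonian. \qed

\section{Concluding remarks}

The proof gives a spanning good even cactus of maximum degree at most three. This is the same structure that is found for 3-connected cubic graphs in \cite{cada}.

We made no attempt to optimize $\eps$, but it cannot exceed $1/2$. The graph $K_{k,2k+1}$ is $k$-connected and has maximum degree $2k+1$. Its prism is not hamiltonian, since deleting the $2k$ copies of the vertices in the smaller class leaves $2k+1$ components.

\begin{problem}
Does Theorem~\ref{main} hold for every fixed $\eps<1/2$, with $r_0$ depending on $\eps$?
\end{problem}

Vertex connectivity was used only for the minimum degree and for the large matchings in Lemma~\ref{matching}. A positive answer to the next question would strengthen Hasanvand's theorem on 2-walks in its full generality. For small $r$ it would need a different method.

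\begin{problem}
Is every $r$-edge-connected $r$-regular graph with $r\ge 3$ prism-hamiltonian?
\end{problem}

Finally, the prism enters the argument only in Proposition~\ref{criterion}, where the two layers allow a Hamilton cycle to run out and back along the parts of $\Phi$ that lie on no cycle. Extending Corollary~\ref{cor} to all simple polytopes of large dimension would require another way to cover these parts.

\end{document}
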